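\documentclass[10pt,twoside]{article}

\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Div}{\mathrm{div}\,}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Span}{\mathrm{span}\,}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\eop}{\hfill$\Box$\bigskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{K\"ahler--Einstein Metrics on Linear Sections\\
of the Grassmannians $\GG(1,N)$}
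\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A general linear section $\GG(1,N)\cap H^l$ of the Grassmannian of
lines is a Fano manifold for $l\le N$. When $N$ is even and $l\le2$, its
automorphism group is not reductive, so it has no K\"ahler--Einstein metric.

\noindent We prove that for $N\ge 2l+1$ and for $N=2l-1$ these are the only
exceptions. In particular, in every codimension $l\ge3$ the general section is
K-stable as soon as $N\ge2l+1$.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

By the theorem of Chen, Donaldson, Sun and Tian, a Fano manifold has a
K\"ahler--Einstein metric iff it is K-polystable \cite{CDS,T,Be}. This condition
is hard to verify in large dimension. For general complete intersections in
projective space it was established only recently, by Campo, DeVleming and
Duarte Guerreiro \cite{CDG}. In a Grassmannian even the linear equations pose a
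problem, and the answer can be negative. Piontkowski and Van de Ven \cite{PV}
computed the automorphism groups of the general sections $\GG(1,N)\cap H^l$ of
codimension $l=1,2$. For even $N$ these groups are not reductive, which by
Matsushima's theorem \cite{Ma} excludes a K\"ahler--Einstein metric. The two
sections of $\GG(1,4)$ are Fujita's counterexamples to the conjecture that Fano
manifolds of Picard number one are K-semistable \cite{F1}.

\medskip
For $l\ge3$ Piontkowski and Van de Ven conjectured that the group is finite,
except for $\GG(1,4)\cap H^3$ and $\GG(1,5)\cap H^3$. The stabilisers of general
subspaces of $\bw^2\CC^{N+1}$ are now known \cite{GL}, but a finite
automorphism group does not give a metric. Metrics are known on the threefolds
$\GG(1,4)\cap H^3$ \cite{CS} and $\GG(1,5)\cap H^5$ \cite{AZ2}, and Arezzo and
Della Vedova have studied the Futaki invariants of such sections \cite{AD}. We
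know of no earlier existence result with $l\ge3$ in dimension greater than
three. Here we show:

\setcounter{section}{5}
\setcounter{theorem}{2}
\begin{theorem}
Let $N\ge3$ and $l\ge1$, with $N\ge2l+1$ or $N=2l-1$. A general section
$\GG(1,N)\cap H^l$ has a K\"ahler--Einstein metric iff its automorphism group is
reductive, and this fails exactly when $N$ is even and $l\le2$. For $l\ge3$ the
general section is K-stable, except that $\GG(1,5)\cap H^3$ is only K-polystable.
\end{theorem}
\setcounter{section}{0}
\setcounter{theorem}{0}

The substance of the theorem is the case $l\ge3$. It settles each codimension
for all but finitely many $N$, and for each $N$ it covers about one half of the
Fano range $l\le N$. We expect the same answer in the other half, but we do not
prove it: our special sections exist only for $2l\le N+1$.

\medskip
The plan of finding one stable member with many symmetries and then deforming it
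is familiar from Fermat hypersurfaces and diagonal intersections of quadrics
\cite{AGP,Z}. Those varieties are finite covers of projective space, and the
sections considered here have no such description. We use sections, in general
singular, by block diagonal skew forms, on which a product of copies of
$\SL(2,\CC)$ acts. There are two main steps. In Section 2 we prove that
$\GG(1,N)$ stays K-semistable when the Pl\"ucker divisors of the blocks are added
as a boundary. The symmetric group reduces this to a statement on binary forms,
which yields to Nadel's method \cite{N}. In Section 3 we carry invariant
valuations from the section to the Grassmannian and compute exactly how their
invariants change. What remains is an inequality for linear forms, similar to
the one in Fujita's criterion for hyperplane arrangements \cite{F3}.

\section{Preliminary}

We put $n=N+1$, $d=2n-3$ and $\GG=\GG(1,N)$. Let $M$ be the space of $2\times n$
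matrices, with $\SL(2,\CC)$ acting from the left. We regard the columns as
$\CC^2$-valued functions on $M$. They span a vector space $V$ of dimension $n$,
and for $x,x'\in V$ we write $[x,x']=\det(x,x')$. The affine cone $C$ over $\GG$
has dimension $d$ and coordinate ring
\[
R=\bigoplus_k R_k=\CC[M]^{\SL(2,\CC)},\qquad R_1=\bw^2V .
\]
Dividing the volume form of $M$ by that of $\SL(2,\CC)$ gives a generator
$\Omega$ of the canonical sheaf of $C$.

\medskip
An $l$-dimensional subspace $L\subset R_1$ defines a section
$X_L=\GG\cap H^l$. Suppose that $X=X_L$ is normal of codimension $l$; we allow
$l=0$. Then $-K_X=(n-l)H$, and the residue $\Omega_X$ of $\Omega$ generates the
canonical sheaf of the cone $C_X=\Spec R/(L)$.

\medskip
Let $v$ be a quasi-monomial real valuation of a function field and $\omega$ a
rational form of top degree. On a smooth projective model $Z$ we set
$A(v,\omega)=A_Z(v)+v(\mathrm{div}_Z\,\omega)$, where $A_Z$ is the log
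discrepancy. This does not depend on $Z$. We need three standard rules.

\begin{lemma}\label{forms}
\begin{enumerate}
\item $A(v,f\omega)=A(v,\omega)+v(f)$, and $A(v,\omega)$ does not change when $v$
is extended to a finite field extension.
\item If $v$ is a Gauss extension of $v_0$ from $K$ to $K(t_1,\ldots,t_q)$, then
$A(v,\omega\wedge\bigwedge dt_i/t_i)=A(v_0,\omega)$.
\item Let $Z$ be smooth, $\omega$ a generator of its canonical bundle, and
$(Z,B)$ log canonical. If $v$ is a valuation of $\CC(Z)(t_1,\ldots,t_q)$ whose
restriction to $\CC(Z)$ has a center on $Z$, then
$A(v,\omega\wedge\bigwedge dt_i)\ge v(B)+\sum v(t_i)$.
\end{enumerate}
\end{lemma}
\emph{Proof.} The first rule is the ramification formula. For the others use
$Z\times(\PP_1)^q$ with its toric boundary. A Gauss extension is monomial along
this boundary, and the sum of this boundary and the pullback of $B$ is log
canonical. \eop

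By a \emph{valuation on $X$} we mean a quasi-monomial valuation of $\CC(C_X)$
that is invariant under the scaling of the cone. Examples are the degree $\deg$
and the order of vanishing $\ord_E$ along a prime divisor $E$ over $X$. The
multiples of $\deg$ are called trivial, and the valuations $a\,\ord_E+b\deg$ with
$a>0$ divisorial.

\medskip
A valuation filters every finite dimensional space of functions. A basis is
\emph{compatible} with it if each step of the filtration is spanned by basis
vectors. Such a basis maximises the sum of the values, and any two filtrations
have a common compatible basis (cf.\ \cite[3.1]{AZ1}). Let $S_k(v)$ be the average
of $v/k$ over a compatible basis of $(R/(L))_k$, and put
\[
S(v)=\lim S_k(v),\qquad A(v)=A(v,\Omega_X),\qquad \beta(v)=A(v)-(n-l)S(v).
\]
For a boundary $B=\sum c_i\,\Div f_i$ on $\GG$ with $f_i\in R_1$ we put
\[
A_B(v)=A(v)-\sum c_iv(f_i),\qquad
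\beta_B(v)=A_B(v)-\Bigl(n-\sum c_i\Bigr)S(v).
\]

If $v$ is invariant under a torus, we may \emph{twist} it by a real one-parameter
subgroup, adding to the value of each eigenvector its weight. By Lemma
\ref{forms} this changes $A$ by the weight of $\Omega_X$, and it changes $S$ by
the average weight. In particular, adding a multiple of $\deg$ changes neither
$\beta$ nor $\beta_B$.

\medskip
We collect the results on K-stability that will be used.

\begin{theorem}\label{known}
Let $(\GG,B)$ be a log Fano pair as above.
\begin{enumerate}
\item \emph{\cite{F2,Li}} $(\GG,B)$ is K-semistable iff $\beta_B(v)\ge0$ for all
divisorial $v$.
\item \emph{\cite{Bl,X,XZ,Li,LX}} The function $A_B(v)^d\,\vol(v)$ on the
valuations centered at the vertex of $C$ has a minimiser, which is
quasi-monomial and unique up to scaling. The pair $(\GG,B)$ is K-semistable iff
$\deg$ is a minimiser.
\item \emph{\cite[1.1, 1.2]{Z}} Let a reductive group act on a klt Fano variety
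$X$. If $\beta(\ord_E)>0$ for all invariant prime divisors $E$ over $X$, then $X$
is K-polystable.
\item \emph{\cite{Be}, \cite[4.1]{BX}} $\GG$ is K-polystable. Hence every
divisorial $v$ on $\GG$ with $\beta(v)=0$ is the weight valuation of a grading of
$V$.
\end{enumerate}
\end{theorem}

Let $v$ be a valuation on $\GG$ centered at the vertex, and let $\mu$ be the limit
distribution of $v/k$ on $R_k$. Then Jensen's inequality gives (cf.\ \cite{Li})
\[
\vol(v)=\vol(\deg)\int t^{-d}\,d\mu(t)\ \ge\ \vol(\deg)\,S(v)^{-d}.
\]
The minimiser is invariant under scaling of the cone, because it is unique. We
conclude

\begin{corollary}\label{minimiser}
If the minimiser $v$ satisfies $\beta_B(v)\ge0$, then $(\GG,B)$ is K-semistable.
\end{corollary}

The next proposition leads from one special section to the general one.

\begin{proposition}\label{deform}
Let $l\le n-3$, and let $X=X_L$ be a K-polystable section of codimension $l$. Let
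$\mathfrak a$ and $T$ be the kernel and the cokernel of
\[
\mathfrak{sl}(V)\longrightarrow \Hom(L,R_1/L).
\]
Then $\mathfrak a$ is the Lie algebra of $\aut(X)$. If a general point of $T$ has
a closed orbit under $\aut^0(X)$, then the general section of codimension $l$ is
K-polystable. If this point also has a finite stabiliser, the general section is
K-stable.
\end{proposition}
\emph{Proof.} By Bott's theorem $\Theta_\GG(-j)$ has no cohomology for
$1\le j\le n-3$, since its weight plus $\varrho$ is
$(n-j,n-2-j,n-3,\ldots,1,-1)$ and has a repeated entry. So the Koszul complex
gives $\mathrm H^0(\Theta_\GG|_X)=\mathfrak{sl}(V)$ and no higher cohomology. The
normal bundle $L^*\otimes\mathcal O_X(1)$ has $\mathrm H^0=\Hom(L,R_1/L)$ and
$\mathrm H^1=0$. As $X$ is a local complete intersection, $\mathfrak a$ and $T$
are its spaces of infinitesimal automorphisms and first order deformations. Its
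deformations are unobstructed, and the family of linear sections is versal at $L$.

\medskip
The K-semistable Fano varieties of given dimension and volume form an open stack
of finite type with a good moduli space. Its closed points are the K-polystable
varieties, and their automorphism groups are reductive \cite{ABHX,BLX,X}. By the
\'etale slice theorem \cite{AHR}, this stack is isomorphic to $[T/\aut(X)]$ near
$X$, \'etale locally over the good moduli spaces. Thus $X$ is in the closure of an
open substack of K-polystable varieties, whose automorphism groups have the
dimension of the general stabiliser in $T$. By versality this substack contains
linear sections, hence the general one. Finally, a K-polystable variety with
finite automorphism group is K-stable. \eop

\section{$(\GG(1,N),c\Delta)$}

From now on $n=2m$ or $n=2m+3$ with $m\ge3$. We split the columns into blocks,
\[
V=V_0\oplus V_1\oplus\ldots\oplus V_m,\qquad
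V_0=\Span\{z_0,z_0',z_0''\},\quad V_j=\Span\{z_j,z_j'\}.
\]
For even $n$ there is no block $V_0$, and all terms referring to it are to be
omitted. We put
\[
p_j=[z_j,z_j'],\qquad y_1=[z_0,z_0'],\quad y_2=[z_0,z_0''],\quad
y_3=[z_0',z_0''],\qquad Y=\bw^2V_0
\]
and
\[
\Delta=\sum_{j=1}^m\Div p_j+\frac12\sum_{a=1}^3\Div y_a .
\]
Any other basis of $Y$ gives a divisor that is conjugate to $\Delta$ under
$\GL(V_0)$. We abbreviate $\beta_{c\Delta}$ by $\beta_c$, so that
\[
\beta_c(v)=A(v)-c\Bigl(\sum v(p_j)+\frac12\sum v(y_a)\Bigr)
-n\Bigl(1-\frac c2\Bigr)S(v).
\]
Under the scaling of one column, $\Omega$ has weight $2$, the equation of $\Delta$
has weight $1$, and the average weight is $2/n$. Hence $\beta_c$ is not changed by
twisting with diagonal matrices.

\medskip
The largest coefficient we shall reach is
\[
c_*=\frac{2n-6}{3n-6},\qquad\mbox{with}\quad
r_*:=n\Bigl(1-\frac{c_*}2\Bigr)=\frac{nd}{3n-6}=d\,(1-c_*).
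\]
The pair $(\GG,c_*\Delta)$ is log Fano. Indeed, each $p_j$ and each $y_a$ defines
a log canonical divisor on the space of its block. So
$\sum\Div p_j+\frac13\sum\Div y_a$ is log canonical on $M$, and $c_*<2/3$.

\medskip
Let $\Gamma^0=\prod_{j\ge0}\GL(V_j)$ and $\Gamma=\Gamma^0\rtimes\mathrm S(m)$,
where $\mathrm S(m)$ permutes $V_1,\ldots,V_m$. The $\Gamma$-invariant valuations
are governed by the first columns of the blocks. Let
\[
P=\Spec\CC[z_0,z_1,\ldots,z_m]^{\SL(2,\CC)},
\]
and let $P^\circ$ be the smooth open set on which all $[z_i,z_j]$, $i\ne j$, are
nonzero. Its volume form $\Omega_P$ is defined like $\Omega$.

\begin{lemma}\label{binary}
Let $0\ne\Phi\in\CC[P]$ be symmetric in $z_1,\ldots,z_m$ and homogeneous of degree
$e>0$ in each of them. Then $(P^\circ,\frac2e\,\Div\Phi)$ is log canonical.
\end{lemma}
\emph{Proof.} We may check this on the $\SL(2,\CC)$-bundle of pairwise independent
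tuples $(z_j)$, and by homogeneity we may keep $z_0$ fixed. For even $n$ we work
near a given tuple and choose any $z_0$ independent of each of its members.

\medskip
By the theorem on symmetric functions, $\Phi=\Psi(F)$, where
$F=\prod_{j\ge1}[z_j,\,\cdot\,]$ is a binary form of degree $m$ and $\Psi$ is
homogeneous of degree $e$. The map $(z_j)\mapsto\PP(F)\in\PP_m$ is smooth on our
open set, and there $F(z_0)\ne0$. The polynomial $\Psi$ is invariant under the
unipotent stabiliser $U$ of $z_0$.

\medskip
For rational $0<t<2$ let $\mathcal J$ be the multiplier ideal of
$\frac te\,\Div\Psi$ on $\PP_m$. Nadel's vanishing theorem gives
$\mathrm H^i(\mathcal J(k))=0$ for $i>0$ and $k\ge1-m$. So $\mathcal J$ is
$1$-regular, and $\mathrm H^0(\mathcal J(1))$ is a nonzero $U$-invariant space of
linear forms. It contains a $U$-fixed vector, and up to a scalar the only one is
$F\mapsto F(z_0)$. Therefore $\mathcal J$ is trivial where $F(z_0)\ne0$. Now let
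$t$ tend to $2$. \eop

\begin{proposition}\label{invariant}
Every $\Gamma$-invariant valuation $v$ on $\GG$ satisfies $\beta_{c_*}(v)\ge0$.
\end{proposition}
\emph{Proof.} For nonzero $x\in V_i$, $x'\in V_j$ and $i\ne j$, the value
$v([x,x'])$ depends only on whether one of $i,j$ is $0$. We twist by the scalars of
$V_0$ and by those of $V_1\oplus\ldots\oplus V_m$ so that all these values are
zero. Then $v|_{\CC(P)}$ has a center on $P^\circ$. Put $u=v(p_j)$ and
$u_0=v(y_a)$. The Pl\"ucker relation
\[
y_1\,[z_1,z_2]=[z_0,z_1][z_0',z_2]-[z_0,z_2][z_0',z_1]
\]
shows that $u_0\ge0$.

\medskip
First we estimate $A(v)$. For each $j\ge0$ choose an index $j'\ne j$ and put
$t_j=[z_j',z_{j'}]$. The functions $p_j,t_j,y_a$ are algebraically independent
generators of $\CC(C)$ over $\CC(P)$, and up to a constant
\begin{equation}\label{omega}
\Omega=\Omega_P\wedge\bigwedge_{j=1}^m\frac{dp_j\wedge dt_j}{[z_j,z_{j'}]}
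\wedge\frac{dy_1\wedge dt_0}{[z_0,z_{0'}]}\wedge\frac{dy_2\wedge dy_3}{y_1}.
\end{equation}
Since $v(t_j)=0$, Lemmas \ref{forms} and \ref{binary} give
\begin{equation}\label{lower}
A(v)\ \ge\ \frac2e\,v(\Phi)+mu+2u_0
\end{equation}
for every $\Phi$ as in Lemma \ref{binary}.

\medskip
Next we compute $S(v)$. By the duality between $\GL(2,\CC)$ and $\GL(V_j)$, the
highest weight vectors of $\Gamma^0$ in $R$ are the products
\[
\varphi\; y_1^{k_0}\,p_1^{k_1}\cdots p_m^{k_m},\qquad
\varphi\in\CC[P]\ \mbox{ of degree }\lambda_j\mbox{ in }z_j,
\]
and the weight determines all $\lambda_j$ and $k_j$. For each weight occurring in
$R_k$ choose a compatible basis of the space of these $\varphi$. This decomposes
$R_k$ into irreducible representations. As the filtration by $v$ is
$\Gamma^0$-stable, each of its steps is a sum of some of them.

\medskip
Raise each chosen $\varphi$ to the dimension of its representation and multiply
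them all. Let $\Phi_k$ be the product of the $m!$ translates of the result under
$\mathrm S(m)$, let $e_k$ be its degree in $z_1$, and put $D_k=m!\,k\dim R_k$. Let
$\kappa(k)$ and $\kappa_0(k)$ be the averages of $k_1/k$ and $k_0/k$ over $R_k$.
Then
\[
S_k(v)=\frac{v(\Phi_k)}{D_k}+m\kappa(k)\,u+\kappa_0(k)\,u_0,\qquad
\frac{e_k}{D_k}=\frac4n-2\kappa(k).
\]
The second formula holds because $\lambda_1+2k_1$ is the degree in two of the $n$
columns. Since $k_1$ is the order of vanishing along $p_1=0$, we have
$\kappa(k)=\sum_{i\ge1}\dim R_{k-i}/(k\dim R_k)\to1/d$. Hence
$e_k/D_k\to2/r_*$. Let $\kappa_0=\lim\kappa_0(k)$. Applying (\ref{lower}) to
$\Phi_k$ and passing to the limit we get
\[
A(v)\ \ge\ r_*\Bigl(S(v)-\frac{mu}d-\kappa_0u_0\Bigr)+mu+2u_0 .
\]
Consequently
\[
\beta_{c_*}(v)\ \ge\ \Bigl(1-c_*-\frac{r_*}d\Bigr)mu
+\Bigl(2-\frac32c_*-r_*\kappa_0\Bigr)u_0
=\frac{3n-3-nd\kappa_0}{3n-6}\,u_0 .
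\]
By Lemma \ref{average} in the appendix the last coefficient is nonnegative. \eop

For odd $n$ the divisor $\Delta$ is not invariant under $\GL(V_0)$. The minimiser
nevertheless is, and this gives

\begin{theorem}\label{pair}
The pair $(\GG,c\Delta)$ is K-semistable for every rational $c$ with
$0\le c\le c_*$.
\end{theorem}
\emph{Proof.} The function $\beta_c$ is affine in $c$, and $\GG$ is K-semistable.
So it suffices to treat $c=c_*$. Let $v$ be a minimiser for $c_*\Delta$. By
uniqueness it is invariant under $\GL(V_1),\ldots,\GL(V_m)$ and $\mathrm S(m)$.

\medskip
Let $g\in\GL(V_0)$. The pairs defined by the different bases of $Y$ are
isomorphic, so they all have the same minimum. Choose a basis of $Y$ that is
compatible with both $v$ and $gv$. Passing to this basis does not increase
$A_{c_*\Delta}(v)$. Likewise, passing to it from the basis $(gy_a)$ does not
increase the log discrepancy of $gv$. Hence $v$ and $gv$ both attain the minimum
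for the new basis. They are therefore proportional, and equal because
$A(gv)=A(v)$.

\medskip
So $v$ is $\Gamma$-invariant, and Proposition \ref{invariant} and Corollary
\ref{minimiser} apply. \eop

\section{Diagonal $\GG(1,N)\cap H^l$}

Let $2\le l\le m$, and let $L$ be a general $l$-dimensional subspace of
\[
Y\oplus\Span\{p_1,\ldots,p_m\}\subset R_1 .
\]
We call $X=X_L$ a \emph{diagonal} section. It is invariant under
$G=\prod_{j\ge1}\SL(V_j)$. For every $I\subset\{1,\ldots,m\}$ with $l$ elements,
$L$ has a basis
\[
p_j-\ell_j\quad(j\in I),\qquad \ell_j\in Y\oplus\Span\{p_i\mid i\notin I\}.
\]
The $\ell_j$ are nonzero unless $n=2l$.

\medskip
The polynomials on the space of $2\times2$ matrices decompose as
$\bigoplus_\lambda\mathcal H_\lambda\otimes\CC[\det]$. Here $\mathcal H_\lambda$
is the space of harmonic polynomials of degree $\lambda$, which is irreducible
under $\SL(2,\CC)\times\SL(2,\CC)$. So the isotypic decomposition of $R$ under $G$
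has the form
\[
R=\bigoplus_{\lambda\in\NN^m}E_\lambda\otimes\CC[p_1,\ldots,p_m],
\]
where the elements of $E_\lambda$ have degree $\lambda_j$ in the $j$-th block for
$j\ge1$. Multiplication by $Y$ preserves $E_\lambda$. Therefore the $p_j-\ell_j$
form a regular sequence, and
\[
R'=\bigoplus_\lambda R'_\lambda,\qquad
R'_\lambda=E_\lambda\otimes\CC[p_i\mid i\notin I],
\]
maps isomorphically onto $R/(L)$ as a graded $G$-module. We identify the two.

\begin{lemma}
$X$ is a normal variety of codimension $l$.
\end{lemma}
\emph{Proof.} As a complete intersection of positive dimension, $X$ is connected
and Cohen--Macaulay. If the blocks with index in some $I$ are all nonzero at a
point, then the differentials of the $p_j-\ell_j$ are independent there. So at a
singular point at least $m-l+1$ of the blocks $1,\ldots,m$ vanish. Their vanishing
defines a smaller Grassmannian of codimension $4(m-l+1)$. Choose $I$ to contain
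the other $l-1$ indices. The $l-1$ corresponding equations form a regular sequence
on the smaller Grassmannian, for the same reason as above. Hence the singular
locus has codimension at least $4(m-l+1)-1\ge3$ in $X$. \eop

Scaling the blocks with index in $I$ moves $X$ over a dense part of $\GG$. This
allows us to transport valuations.

\begin{proposition}\label{transport}
Let $2l<n$, let $v$ be a $G$-invariant divisorial valuation on $X$, and put
$u_j=v(p_j)$. For every $I$ there is a $G$-invariant valuation $v'$ on $\GG$,
divisorial or trivial, that agrees with $v$ on $R'$ and on all the $p_j$, and for
which
\[
A(v')=A(v)+\sum_{j\in I}u_j,\qquad
d\,S(v')=(d-l)\,S(v)+\sum_{j\in I}u_j .
\]
\end{proposition}
\emph{Proof.} Let $\pi:C_X\times(\CC^*)^I\to C$ be the map that multiplies the
$j$-th block by $t_j$. Let $\tilde v$ be the Gauss extension of $v$ with
$\tilde v(t_j)=0$. Each $f\in R$ has a unique expansion
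$f=\sum f_{\lambda,k}\prod_{j\in I}p_j^{k_j}$ with
$f_{\lambda,k}\in R'_\lambda$, and
\[
\pi^*f=\sum_{\lambda,k} f_{\lambda,k}\prod_{j\in I}
\ell_j^{k_j}\,t_j^{\lambda_j+2k_j}.
\]
In the coefficient of a given monomial in $t$, the index $\lambda$ determines $k$.
So the terms of this coefficient lie in different isotypic components of $R/(L)$.
Since $v$ is $G$-invariant, the value of their sum is the least of their values.
Hence
\begin{equation}\label{product}
\tilde v(\pi^*f)=\min_{\lambda,k}\Bigl(v(f_{\lambda,k})+\sum_{j\in I}k_ju_j\Bigr).
\end{equation}
In particular $\pi^*$ is injective, so $\pi$ is dominant and generically finite.
We define $v'=\tilde v\circ\pi^*$. This valuation is invariant under $G$ and under
scaling, and it is divisorial or trivial.

\medskip
Formula (\ref{product}) says that $v'$ induces the product filtration on
$R=R'\otimes\CC[p_j\mid j\in I]$. In degree $k\to\infty$ each $p_j$ has average
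exponent $k/d$, and the factor in $R'$ has average degree $k(d-l)/d$. This gives
the formula for $S$.

\medskip
The vector field $t_j\,\partial/\partial t_j$ maps $p_j-\ell_j$ to $2p_j$ and
annihilates the other equations, and $\Omega$ has weight $4$ under each $t_j$.
Therefore
\[
\pi^*\Omega=\pm\,\Omega_X\wedge\bigwedge_{j\in I}2\,\ell_j\,t_j^4\,
\frac{dt_j}{t_j},
\]
and the formula for $A$ follows from Lemma \ref{forms}. \eop

We now choose the coefficient of $\Delta$ to fit the codimension. Put
\[
s=\frac{n-l}{d-l},\qquad c=\frac{2l}n\,(1-s)=\frac{2l\,(n-3)}{n\,(d-l)}.
\]
Then $n(1-c/2)=sd$. The number $c$ increases with $l$ and equals $c_*$ at $l=n/2$.
So $0<c<c_*$ for $2l<n$. For any $I$ and any basis $(y_a)$ of $Y$, Proposition
\ref{transport} gives
\begin{equation}\label{main}
\beta(v)=\beta_c(v')+(1-s)\,\gamma,\qquad
\gamma=\frac{2l}n\Bigl(\sum_{j=1}^mu_j+\frac12\sum_{a=1}^3v(y_a)\Bigr)
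-\sum_{j\in I}u_j .
\end{equation}
Note that $\gamma$ does not change when a multiple of $\deg$ is added to $v$.

\begin{corollary}\label{criterion}
Let $2l<n$, and let $v$ be a $G$-invariant divisorial valuation on $X$.
\begin{enumerate}
\item $\beta(v)\ge(1-s)\gamma$ for every $I$ and every basis of $Y$.
\item If $v$ takes one and the same value on all $p_j$ and on all nonzero elements
of $Y$, then $\beta(v)>0$.
\end{enumerate}
\end{corollary}
\emph{Proof.} The first statement is (\ref{main}) together with Theorem
\ref{pair}. In the second we may assume that the common value is $0$, so that
$\beta(v)=\beta_c(v')$. Suppose this number is zero. It is a convex combination of
$\beta_0(v')\ge0$ and $\beta_{c_*}(v')\ge0$ with positive coefficients, so
$\beta_0(v')=0$. By Theorem \ref{known}, $v'$ is induced by a filtration of $V$.

\medskip
This filtration is $G$-stable. Hence it is the direct sum of a filtration of $V_0$
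and of constant filtrations of $V_1,\ldots,V_m$. Since $v'$ is zero on the $p_j$
and on $\bw^2V_0$, all its weights are zero. So $v'=0$, and therefore $v=0$ on
$R'=R/(L)$. This is impossible for a divisorial valuation. \eop

If $\beta(\ord_E)\ge0$ for all $G$-invariant $E$, then $X$ is klt. Indeed, the
exceptional divisors of an equivariant log resolution are invariant under the
connected group $G$, and they satisfy $A(\ord_E)\ge(n-l)S(\ord_E)>0$. We use this
without further mention.

\section{$\GG(1,2m-1)\cap H^l$}

Here $n=2m$, and $L$ is a general subspace of $\Span\{p_1,\ldots,p_m\}$.

\begin{proposition}\label{even}
For $m\ge3$ and $2\le l\le m$ the diagonal section $X$ is K-polystable.
\end{proposition}
\emph{Proof.} First let $l<m$, and let $v$ be $G$-invariant and divisorial. Take
for $I$ the indices of the $l$ smallest $u_j$. Then
\[
\gamma=\frac lm\sum_{j=1}^mu_j-\sum_{j\in I}u_j\ \ge\ 0,
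\]
with equality only if all $u_j$ are equal. In either case Corollary
\ref{criterion} gives $\beta(v)>0$, and Theorem \ref{known} applies.

\medskip
Now let $l=m$, so that $X=\{p_1=\ldots=p_m=0\}$. Its preimage among the matrices of
rank two is open in a product of three-dimensional quadric cones, so $X$ is klt.
The whole group $\Gamma$ acts on $X$. Let $v=\ord_E$ be $\Gamma$-invariant. The
representation $R_1/L$ is irreducible, so $v$ is zero on it. Taking residues in
(\ref{omega}) we find
$\Omega_X=\pm\,\Omega_P\wedge\bigwedge dt_j/[z_j,z_{j'}]$ up to a constant. Hence,
as in (\ref{lower}),
\[
A(v)\ \ge\ \frac2e\,v(\Phi)
\]
for every $\Phi$ as in Lemma \ref{binary}.

\medskip
The largest value of $v$ on $(R/(L))_k$ is attained at a highest weight vector,
that is, at a multihomogeneous $\varphi\in\CC[P]$ of total degree $2k$ in the
$z_j$. The product $\Phi$ of its translates under $\mathrm S(m)$ has
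$e=m!\cdot2k/m$ and $v(\Phi)=m!\,v(\varphi)$. So $A(v)\ge m\,v(\varphi)/k$. Thus
$A(v)\ge m\tau$, where $\tau$ is the pseudoeffective threshold of $E$ with respect
to $H$. Since $\vol(H-tE)$ tends to $0$ as $t\to\tau$, we have
\[
S(v)=\frac1{\vol(H)}\int_0^\tau\vol(H-tE)\,dt<\tau .
\]
As $n-l=m$, this gives $\beta(v)>0$, and Theorem \ref{known} applies again. \eop

To deform $X$ we compute the spaces $\mathfrak a$ and $T$ of Proposition
\ref{deform}. Write $f=\sum a_j(f)\,p_j$ for $f\in L$. Any two of the functionals
$a_j\in L^*$ are independent. For $i<j$ the summand
$\Hom(V_i,V_j)\oplus\Hom(V_j,V_i)$ of $\mathfrak{sl}(V)$ therefore maps
isomorphically onto
\[
\Span\{a_i,a_j\}\otimes V_i\otimes V_j\ \subset\ L^*\otimes V_i\otimes V_j .
\]
The $\mathfrak{sl}(V_j)$ map to zero. The scalars of the blocks act on the $p_j$ by
diagonal matrices. For $l<m$ only the homotheties among these preserve $L$, and for
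$l=m$ all of them do. So up to isogeny $\aut^0(X)$ is $G$ for $l<m$, and it is the
product of $G$ with a torus of rank $m-1$ for $l=m$. Apart from a trivial summand,
\begin{equation}\label{slice}
T=\bigoplus_{i<j}\bigl(L^*/\Span\{a_i,a_j\}\bigr)\otimes V_i\otimes V_j .
\end{equation}

For $l=2$ the action on $T$ is trivial, and all orbits are closed. Let $l\ge3$. A
general $\theta\in T$ consists of $l-2$ nondegenerate tensors in each
$V_i\otimes V_j$. Consider a one-parameter subgroup under which $\theta$ has a
limit.

\medskip
Suppose $l=m$. Then the $a_k$ with $k\ne i,j$ are a basis of
$L^*/\Span\{a_i,a_j\}$. If the central part of the subgroup has weight $w_j$ on
$V_j$, the determinant of the tensor belonging to $(i,j,k)$ has weight
$2(w_i+w_j-2w_k)$. All these numbers must be nonnegative. Their cyclic sums vanish,
so all $w_j$ are equal. Thus for every $l$ we may assume that the subgroup lies in
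$G$.

\medskip
Let its weights on $V_j$ be $\pm b_j$, with $b_j\ge0$ and not all zero. Using $p_i$
we regard a nondegenerate tensor in $V_i\otimes V_j$ as an isomorphism
$V_i\to V_j$. It has a limit only if $b_i=b_j$ and, when these are positive, the
isomorphism matches the two lines of positive weight. So the line of positive
weight in $V_1$ is preserved by the composite of the isomorphisms along every
closed path in the graph with $m$ vertices and $l-2$ edges between any two of
them.

\medskip
Unless $l=m=3$, this graph has two independent cycles. The corresponding
composites are general and have no common eigenvector. So no such subgroup exists,
and by the Hilbert--Mumford criterion $\theta$ has a closed orbit and a finite
stabiliser. For $l=m=3$ there is one cycle, and its composite has two different
eigenvalues. Passing to the limit replaces the composite by its diagonal part,
which is conjugate to it. So the orbit of $\theta$ is closed in this case too.

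\medskip
The sections with $l=1$ and the section $\GG(1,3)\cap H^2$ are homogeneous
\cite[2.1, 3.6]{PV}. Together with Propositions \ref{deform} and \ref{even} this
proves

\begin{theorem}\label{eventhm}
For $m\ge2$ and $1\le l\le m$ the general section $\GG(1,2m-1)\cap H^l$ is
K-polystable. It is K-stable if $l\ge3$ and $(m,l)\ne(3,3)$.
\end{theorem}

For $l=m=3$ the centraliser of the composite is the group $\CC^*$ found in
\cite[4.6]{PV}.

\section{$\GG(1,2m+2)\cap H^l$}

Here $n=2m+3$ and $3\le l\le m$. The space
\[
Q=\bigl(Y\oplus\Span\{p_1,\ldots,p_m\}\bigr)/L
\]
has dimension $q=m+3-l$. Since $l\ge3$ we have $q\le m$, and any $q$ of the $p_j$
form a basis of $Q$. This is where the cases $l=1,2$ drop out. Since $l\le m$, the
space $Y$ injects into $Q$.

\begin{proposition}\label{odd}
For $3\le l\le m$ the diagonal section $X$ is K-polystable.
\end{proposition}
\emph{Proof.} Let $v$ be $G$-invariant and divisorial. We add a multiple of $\deg$
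so that the least value of $v$ on $Q$ is $0$, and we number the blocks so that
$u_1\le\ldots\le u_m$. As $p_{l-2},\ldots,p_m$ is a basis of $Q$, we have
$u_1=\ldots=u_{l-2}=0$.

\medskip
The spans of $p_{l-1},\ldots,p_m$ and of $p_l,\ldots,p_m$ have codimension $1$ and
$2$ in $Q$. So they meet $Y$ in dimension at least $2$ and $1$. Hence a compatible
basis of $Y$ satisfies $\sum v(y_a)\ge u_{l-1}+u_l$. With this basis and
$I=\{1,\ldots,l\}$ we obtain
\begin{align*}
n\gamma\ &\ge\ l\bigl(3u_{l-1}+(2m-2l+3)\,u_l\bigr)-n\,(u_{l-1}+u_l)\\
&=\ 2\bigl(l(m-l+3)-n\bigr)\,u_{l-1}+\bigl(l(2m-2l+3)-n\bigr)(u_l-u_{l-1}).
\end{align*}
Both $l(m-l+3)$ and $l(2m-2l+3)$ are concave in $l$, and both are at least $3m$ at
$l=3$ and at $l=m$. Moreover $3m\ge n$. Hence $\gamma\ge0$ and $\beta(v)\ge0$, and
$X$ is klt.

\medskip
If $m>3$, then $3m>n$. So $\gamma=0$ forces $u_l=0$, and then by (\ref{main}) all
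$u_j$ and all $v(y_a)$ vanish. Thus $\beta(v)>0$ in every case by Corollary
\ref{criterion}, and Theorem \ref{known} applies to the group $G$.

\medskip
If $m=l=3$, then $L$ is spanned by the $p_j-y_j$ for a suitable basis of $Y$. The
stabiliser of $L$ in $\Gamma$ is reductive and contains $G$. It acts on $Q\cong Y$
through the group of all monomial matrices, hence irreducibly. So a valuation that
is invariant under it is constant on $Q\setminus\{0\}$. Corollary \ref{criterion}
gives $\beta>0$ for such valuations, and Theorem \ref{known} applies to this
larger group. \eop

Again we compute $\mathfrak a$ and $T$. Write $f=y(f)+\sum a_j(f)\,p_j$ for
$f\in L$. The map $y:L\to Y$ is surjective. The summands of $\mathfrak{sl}(V)$
belonging to $1\le i<j$ behave as in the last section, and they give a summand of
$T$ of the form (\ref{slice}). The summand $\Hom(V_j,V_0)\oplus\Hom(V_0,V_j)$ maps
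to $L^*\otimes V_0\otimes V_j$ by the tensor product of $V_j$ with
\[
V_0\oplus V_0^*\longrightarrow\Hom(L,V_0),\qquad
(\alpha,\xi)\longmapsto\bigl(f\mapsto a_j(f)\,\alpha+\iota_\xi\,y(f)\bigr).
\]
This map is injective. Indeed, $y(\ker a_j)$ has dimension at least two, and no
nonzero $\xi$ annihilates two independent elements of $\bw^2V_0$. So $T$ contains
$3l-6\ge3$ copies of $V_j$ for each $j\ge1$.

\medskip
It remains to consider $\mathfrak{gl}(V_0)$ together with the scalars of the other
blocks. An element that preserves $L$ induces an endomorphism of $Q$ which
preserves $Y$ and has all $p_j$ as eigenvectors. If $l>3$, the $p_j$ are more than
$q$ vectors in general position, so the endomorphism is a homothety. If $l=3<m$,
the $p_j$ are a basis and $Y$ is a general proper subspace, and the conclusion is
the same. In both cases the element is a scalar on $V$. So up to isogeny
$\aut^0(X)=G$, except for $m=l=3$, where there is an additional torus of rank two.

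\medskip
Consider a one-parameter subgroup under which a general $\theta\in T$ has a limit.
For $m=l=3$ the extra torus acts on (\ref{slice}) with the weights
$w_i+w_j-2w_k$. So, as in the last section, the subgroup lies in $G$. But the
components of $\theta$ in the copies of $V_j$ span $V_j$, and they cannot all have
a limit unless the subgroup acts trivially on $V_j$. Hence the subgroup is trivial,
and $\theta$ has a closed orbit and a finite stabiliser. Propositions \ref{deform}
and \ref{odd} now give

\begin{theorem}\label{oddthm}
For $3\le l\le m$ the general section $\GG(1,2m+2)\cap H^l$ is K-stable.
\end{theorem}

Putting the two parities together we arrive at the result stated in the
introduction.

\begin{theorem}
Let $N\ge3$ and $l\ge1$, with $N\ge2l+1$ or $N=2l-1$. A general section
$\GG(1,N)\cap H^l$ has a K\"ahler--Einstein metric iff its automorphism group is
reductive, and this fails exactly when $N$ is even and $l\le2$. For $l\ge3$ the
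general section is K-stable, except that $\GG(1,5)\cap H^3$ is only K-polystable.
\end{theorem}
\emph{Proof.} For odd $N$ the hypothesis says $2l\le N+1$, and Theorem
\ref{eventhm} applies. For even $N$ it says $2l\le N-2$, and Theorem \ref{oddthm}
applies if $l\ge3$. The general section is smooth, so in these cases it has a
K\"ahler--Einstein metric \cite{CDS,T}, and its automorphism group is reductive
\cite{Ma}. The group of $\GG(1,5)\cap H^3$ is infinite, so this section is not
K-stable. For even $N$ and $l\le2$ the automorphism group has a nontrivial normal
vector subgroup \cite[5.2, 6.6]{PV}, so there is no metric \cite{Ma}. \eop

\section{Appendix: An Average Weight}

We compute the constant $\kappa_0$ of Proposition \ref{invariant}. It is the limit
of the average of $k_0/k$ over $R_k$, where $(\lambda_0+k_0,k_0,0)$ is the highest
weight for $\GL(V_0)$.

\begin{lemma}\label{average}
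For $n\ge5$
\[
d\kappa_0=2+\frac{n-1}{4n-10}\ \le\ 3-\frac3n .
\]
\end{lemma}
\emph{Proof.} Write $V=V_0\oplus V'$, and let $\Sigma$ denote Schur functors. The
branching rule for rectangular diagrams gives
\[
R_k=\Sigma^{(k,k)}V=\bigoplus_{k\ge i\ge j\ge0}
\Sigma^{(i,j)}V_0\otimes\Sigma^{(k-j,k-i)}V',
\]
and $k_0=j$. Put $x=1-i/k$, $y=1-j/k$ and $h=n-5$. By Weyl's dimension formula the
limit distribution of $(x,y)$ on $0\le x\le y\le1$ has a density proportional to
\[
(x-y)^2\,(1-x)(1-y)\,(xy)^h .
\]
This is symmetric in $x$ and $y$. So the probability that $y\le t$ is proportional
to $t^{2h+4}(I_0-tI_1+t^2I_2)$, where $I_0$, $I_1$, $I_2$ are the integrals of
$(x-y)^2(xy)^h$ times $1$, $x+y$, $xy$ over the unit square:
\begin{gather*}
I_0=\frac2{(h+1)(h+2)^2(h+3)},\qquad I_1=\frac4{(h+1)(h+2)(h+3)(h+4)},\\
I_2=\frac2{(h+2)(h+3)^2(h+4)} .
\end{gather*}
After normalising, the probability is
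\[
\tfrac12\,t^{2n-6}\bigl((n-1)(n-2)-2(n-2)(n-3)\,t+(n-3)(n-4)\,t^2\bigr).
\]
The mean of $1-y$ is the integral of this function over $[0,1]$. Hence
\[
\kappa_0=\frac12\Bigl(\frac{(n-1)(n-2)}{2n-5}-(n-3)+\frac{(n-3)(n-4)}{2n-3}\Bigr),
\]
and multiplication by $d=2n-3$ gives the stated value. The two sides of the
inequality agree at $n=5$; the left one decreases with $n$ and the right one
increases. \eop

\end{document}
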